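\documentclass{amsart}
\title[Milnor operations and the generic point]{Milnor operations and the generic point of a classifying space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Qp}{\overline{\mathbb{Q}}_p}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Gal}{Gal}
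\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\dlog}{dlog}

\begin{document}

\begin{abstract}
For every prime $p$, we construct finite $p$-groups with mod $p$ cohomology classes that lift to $BP/(p,v_1,\dots,v_{h-1})$ but are nonzero at the generic point of the classifying space. All Milnor operations $Q_m$ with $m\geq h$ vanish on these classes, and their degree grows exponentially with $h$. So the coniveau of a class on a classifying space can be far smaller than Brown-Peterson theory suggests.
\end{abstract}

\maketitle

\section{Introduction}\label{section:1}

Let $p$ be a prime number and $G$ a complex linear algebraic group. The classifying space $BG$ is a limit of smooth algebraic varieties. Besides its mod $p$ and Brown-Peterson cohomology, it therefore has a Chow ring and motivic cohomology. A central problem is how much of this algebraic geometry can be read off from topology. Totaro constructed a refined cycle map in \cite{totaro-1997} and proposed the following answer for the Chow ring.

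\begin{conjecture}[Totaro \cite{totaro-1999}]\label{conjecture:1.1}
If $BP^*(BG)$ is concentrated in even degrees, then the cycle map
\[
CH^*(BG)_{(p)}\to BP^*(BG)\,\widehat{\otimes}_{BP^*}\,\Z_{(p)}
\]
is an isomorphism.
\end{conjecture}

Kono and Yagita \cite{kono-yagita} had conjectured that the hypothesis always holds. They also conjectured that, for connected $G$, every nonzero class of odd degree is detected by all sufficiently high Milnor operations $Q_m$. Kameko \cite{kameko-2022} disproved this second conjecture at $p=2$, with a class of degree $13$ annihilated by $Q_m$ for all $m\geq 1$.

Milnor operations are also a main tool on the algebraic side. From now on, let $G$ be finite, and let $V$ be a faithful complex representation of $G$. We say that $x\in H^d(BG;\Z/p)$ is \emph{nonzero at the generic point} if its image in the Galois cohomology group $H^d(\C(V)^G;\Z/p)$ is nonzero. This does not depend on $V$. It means that $x$ has coniveau $0$, or that $x$ is nonzero in Bogomolov's stable cohomology of $G$. By the work of Voevodsky \cite{voevodsky-2003}, \cite{voevodsky-2011}, a class of degree $d$ and coniveau at least $c$ comes from the motivic cohomology group $H^{d,d-c}(BG;\Z/p)$, and hence
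\begin{equation}\label{equation:1.1}
Q_{m_0}Q_{m_1}\cdots Q_{m_{d-2c}}\,x=0\qquad\text{for all } m_0,\dots,m_{d-2c}.
\end{equation}
In particular, $x$ is nonzero at the generic point if some product of $d-1$ Milnor operations is nonzero on it. See Tezuka and Yagita \cite{tezuka-yagita}, Yagita \cite{yagita} and Kameko \cite{kameko-2025} for applications of Milnor operations to coniveau.

The converse of this test fails already for $(\Z/p^2)^d$, for the simple reason that higher order operations are needed there. To take these into account as well, we use the spectrum
\[
P(h)=BP/(p,v_1,\dots,v_{h-1}).
\]
A class $x$ that lifts to $P(h)$ is a permanent cycle for every Morava $K$-theory $K(m)$ with $m\geq h$. It is annihilated by any product of $h+1$ Milnor operations, so it satisfies \eqref{equation:1.1} whenever $2c\leq d-h$. Conjecture~\ref{conjecture:1.1} asks for classes that lift to $BP$ to be algebraic. In the same spirit, one may expect a class that lifts to $P(h)$ to have coniveau about $(d-h)/2$. The weakest form of this expectation is the following.

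\begin{question}\label{question:1.2}
Let $G$ be a finite group, and suppose that $x\in H^d(BG;\Z/p)$ lifts to $P(h)^d(BG)$ with $h\leq d-2$. Is $x$ zero at the generic point?
\end{question}

We show that the answer is negative at every prime, and by an exponential margin. The groups are as follows. Let $g\geq 1$, let $L=\F_{p^{2g}}$, and let $L_0=\F_{p^g}$. Choose $\theta\in L\setminus L_0$ and write $z\in L$ as $z=z'+z''\theta$ with $z',z''\in L_0$. Let $U$ be the Heisenberg group over $L_0$, that is, the set $L\times L_0$ with the product
\[
(z,c)(w,e)=(z+w,\ c+e+z'w'').
\]
Let $H$ be the group of order $p^{8g}$ given by
\[
H=\{((z_j,c_j))_{1\leq j\leq 4}\in U^4 \mid z_3=z_1+z_2,\ z_4=z_1+\theta z_2\}.
\]
We regard $z_1$ and $z_2$ as elements of $H^1(BH;L)$. With $\Tr$ the trace from $L$ to $\Z/p$, we put
\[
x_2=\Tr(z_1\cup z_2)\in H^2(BH;\Z/p).
\]

\begin{theorem}\label{theorem:1.3}
Let $p$ be any prime, and let $g,h,k\geq 1$ be integers such that
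\[
p^h\geq 4gp^g,\qquad 2k\leq (p-1)p^{g-1}.
\]
Let $G=H^k$, and let $x_{2k}=x_2\times\dots\times x_2\in H^{2k}(BG;\Z/p)$.
\begin{enumerate}
\item The class $x_{2k}$ lifts to $P(h)^{2k}(BG)$. In particular, $Q_mx_{2k}=0$ for $m\geq h$.
\item The class $x_{2k}$ is unramified, and its restriction to any abelian subgroup is a product of first Chern classes.
\item The class $x_{2k}$ is nonzero at the generic point.
\end{enumerate}
\end{theorem}

We may take $h=g+\lceil\log_p 4g\rceil$, while $2k$ may be of the order of $p^g$. Letting $g$ tend to infinity gives the first assertion below. Taking $g=1$ gives the second.

\begin{corollary}\label{corollary:1.4}
For every prime $p$ and every $c\geq 1$, there are a finite $p$-group $G$ and a class of coniveau $0$ in some $H^d(BG;\Z/p)$ that lifts to $P(h)$ with $h\leq d-2c$. For $p\geq 5$, there are such classes that lift to $P(2)$ in every even degree $d$ with $4\leq d\leq p-1$.
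\end{corollary}

We do not decide Conjecture~\ref{conjecture:1.1} itself, and we do not claim that $BP^*(BG)$ is even for these groups. Theorem~\ref{theorem:1.3} shows that the motivic cohomology of the classifying space of a finite group carries an obstruction to algebraicity of a different kind. Neither the test \eqref{equation:1.1} nor restriction to abelian subgroups sees it.

This obstruction is $p$-adic. The idea of proving that a mod $p$ class is nonzero at the generic point by means of differential forms at a $p$-adic valuation is due to Bloch and Esnault \cite{bloch-esnault}, building on Bloch and Kato \cite{bloch-kato}. Farb, Kisin and Wolfson \cite{fkw-2021}, \cite{fkw-2024} used finite flat group schemes and $p$-adic cohomology in a related way to bound essential dimension. Ambrosi and Valloni \cite{ambrosi-valloni} studied reduction modulo $p$ in Noether's problem. The class $x_2$ is an unramified Brauer class of the kind found by Saltman \cite{saltman} and Bogomolov \cite{bogomolov}. The stable cohomology of central extensions was studied further by Peyre \cite{peyre} in degree $3$, and by Bogomolov, B\"ohning and Pirutka \cite{bbp}.

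Bloch and Esnault work with ordinary reduction. We use instead a group scheme of Raynaud that is connected and has connected dual. Its self-duality provides the relations needed to obtain an $H$-torsor. Its differential forms are divisible by a positive power of $p$, but that power is less than $1/((p-1)p^{g-1})$. So very long products of these forms remain nonzero modulo $p$.

Section~\ref{section:2} treats the topological side and shows that $x_2$ lifts to $P(h)$. Section~\ref{section:3} constructs the $p$-adic field. Section~\ref{section:4} combines the two and proves Theorem~\ref{theorem:1.3} as Propositions~\ref{proposition:4.2} and~\ref{proposition:4.3}.

\section{Milnor operations}\label{section:2}

We begin with the standard properties of $P(h)$ for $h\geq 1$; see \cite{johnson-wilson}, \cite{shimada-yagita}, \cite{strickland}. It is a module spectrum over $MU$, and
\[
\pi_*P(h)=\Z/p[v_h,v_{h+1},\dots],\qquad \deg v_i=2(p^i-1).
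\]
The Thom map $\rho\colon P(h)\to H\Z/p$ is a map of $MU$-module spectra. To say that a class lifts to $P(h)$ means that it is in the image of $\rho$.

For $m\geq h$, the map $\rho$ factors through the connective Morava $K$-theory $k(m)$, whose first $k$-invariant is $Q_m$. Hence $Q_m$ vanishes on classes that lift to $P(h)$. Since the Milnor operations anticommute and have square zero, so does any product of $h+1$ of them.

At every prime, $P(h)$ admits a multiplication with unit. The map $\rho$ is multiplicative, because $H^0(P(h)\wedge P(h);\Z/p)\cong\Z/p$ is detected on the unit. Therefore a product of classes that lift to $P(h)$ also lifts to $P(h)$.

The goal of this section is the following lemma.

\begin{lemma}\label{lemma:2.1}
If $p^h\geq 4gp^g$, then $x_2$ lifts to $P(h)^2(BH)$.
\end{lemma}

We deduce it from a general statement on unramified classes. Let $\Gamma$ be a finite group and $V$ a faithful complex representation of $\Gamma$. Let $Y$ be a smooth projective variety with function field $K=\C(V)^\Gamma$. We identify $\Q/\Z$ with the roots of unity in $\C$. Bogomolov's theorem \cite{bogomolov} states that $H^2(B\Gamma;\Q/\Z)\to\Br(K)$ is injective and maps the subgroup
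\[
B_0(\Gamma)=\{\gamma\in H^2(B\Gamma;\Q/\Z)\mid \gamma|_{BA}=0\text{ for all abelian } A\subset\Gamma\}
\]
onto $\Br(Y)$.

\begin{proposition}\label{proposition:2.2}
Let $x\in H^2(B\Gamma;\Z/p)$ be a class whose image in $H^2(B\Gamma;\Q/\Z)$ lies in $B_0(\Gamma)$. Then there is a class $y\in H^2(Y;\Z/p)$ with the same image as $x$ in $H^2(K;\Z/p)$. If $\dim V\leq p^h$, then $x$ lifts to $P(h)$.
\end{proposition}

\begin{proof}
The Kummer sequence shows that $H^2(K;\Z/p)$ is the $p$-torsion subgroup of $\Br(K)$, and that $H^2(Y;\Z/p)$ maps onto the $p$-torsion subgroup of $\Br(Y)$. So $y$ exists by Bogomolov's theorem.

In the Atiyah-Hirzebruch spectral sequence for $P(h)^*(Y)$, the differentials of $y$ lie in cohomology groups of $Y$ of degree at least $2p^h+1$. These groups vanish, since $Y$ has real dimension $2\dim V\leq 2p^h$. Hence $y=\rho(\tilde y)$ for some $\tilde y\in P(h)^2(Y)$.

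Let $V'$ be a $\Gamma$-equivariant resolution of singularities \cite{bierstone-milman} of the closure of the graph of $V\dashrightarrow Y$. We obtain an equivariant proper birational morphism $\pi\colon V'\to V$ and an invariant morphism $f\colon V'\to Y$. Write $E\Gamma$ as a union of closed free $\Gamma$-manifolds $E_1\subset E_2\subset\cdots$ of increasing connectivity, for example Stiefel manifolds. The maps
\[
\pi_N\colon V'\times_\Gamma E_N\to V\times_\Gamma E_N\simeq E_N/\Gamma
\]
are proper and complex oriented of relative dimension $0$. Their Gysin maps commute with $\rho$ and with restriction from $N+1$ to $N$. By the Milnor exact sequence, there is a class $u\in P(h)^2(B\Gamma)$ that restricts to $(\pi_N)_*f^*\tilde y$ for every $N$.

Let $V^\circ\subset V$ be a nonempty invariant Zariski open subset on which $\Gamma$ acts freely and over which $\pi$ is an isomorphism. The restriction of $\rho(u)$ to $V^\circ/\Gamma$ is the pullback of $y$. Hence $x-\rho(u)$ maps to zero in $\Br(K)$, and so it maps to zero in $H^2(B\Gamma;\Q/\Z)$. It is therefore the reduction of a class in $H^2(B\Gamma;\Z)$. Such a class is the first Chern class of a line bundle and lifts to $MU$. Thus $x$ lifts to $P(h)$.
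\end{proof}

For $z\in L$, we write $\bar z=z^{p^g}$. A direct computation gives
\begin{equation}\label{equation:2.1}
z\bar w-\bar zw=(\bar\theta-\theta)(z'w''-z''w').
\end{equation}

\begin{proposition}\label{proposition:2.3}
The image of $x_2$ in $H^2(BH;\Q/\Z)$ lies in $B_0(H)$. The group $H$ has a faithful complex representation of dimension $4gp^g$.
\end{proposition}

\begin{proof}
Take two commuting elements of $H$, and let $(u_1,u_2)$ and $(w_1,w_2)$ be their images under $(z_1,z_2)\colon H\to L^2$. Put
\[
m_{ij}=u_i\bar w_j-w_i\bar u_j\qquad(1\leq i,j\leq 2).
\]
By \eqref{equation:2.1}, commutation in the first two factors of $U^4$ gives $m_{11}=m_{22}=0$. Commutation in the last two factors then gives
\[
m_{12}+m_{21}=0,\qquad \bar\theta m_{12}+\theta m_{21}=0.
\]
Since $\theta\neq\bar\theta$, all $m_{ij}$ vanish. That is,
\[
\bar w_j\,(u_1,u_2)=\bar u_j\,(w_1,w_2)\qquad(j=1,2).
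\]
It follows that $(u_1,u_2)$ and $(w_1,w_2)$ are linearly dependent over $L$. So
\[
\Tr(u_1w_2-w_1u_2)=0.
\]
The left side is the antisymmetrization of the cocycle $\Tr(u_1w_2)$ that represents $x_2$. For an abelian group $A$, a class in $H^2(BA;\Q/\Z)$ is determined by the antisymmetrization of a representing cocycle. This proves the first assertion.

The center of $U$ is $L_0$. The subgroup $\{(z,c)\mid z'=0\}$ is abelian, contains the center, and has index $p^g$. By induction from this subgroup, every character of the center is the central character of a representation of dimension $p^g$. Take the sum of these representations over a basis of the character group of $L_0$. It is faithful on the center, and hence on the $p$-group $U$. So $U$ has a faithful representation of dimension $gp^g$, and $H\subset U^4$ has one of dimension $4gp^g$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemma:2.1}]
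Apply Proposition~\ref{proposition:2.2} to the representation given by Proposition~\ref{proposition:2.3}.
\end{proof}

\section{Finite flat group schemes}\label{section:3}

Fix a primitive $p$-th root of unity in $\Qp$, and use it to identify $\mu_p$ with $\Z/p$ over every field $F$ containing $\Qp$. We let the Galois group of $F$ act trivially on $L$. For $\xi\in H^1(F;L)$, we write $\bar\xi$ for its image under conjugation of $L$. The goal of this section is the following lemma.

\begin{lemma}\label{lemma:3.1}
Let $1\leq d\leq(p-1)p^{g-1}$. There are a field $F\supset\Qp$, an $L$-subspace $M\subset H^1(F;L)$ and elements $\xi_1,\dots,\xi_d\in M$ with the following properties.
\begin{enumerate}
\item For all $\mu\in L$ and $\xi,\eta\in M$, we have $\Tr(\mu\,\xi\cup\bar\eta)=0$ in $H^2(F;\Z/p)$.
\item There is an additive map $\Phi\colon H^d(F;\Z/p)\to L$ such that
\[
\Phi\bigl(\Tr(\alpha_1\xi_1)\cup\dots\cup\Tr(\alpha_d\xi_d)\bigr)=\alpha_1\cdots\alpha_d
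\]
for all $\alpha_1,\dots,\alpha_d\in L$.
\end{enumerate}
\end{lemma}

Let $\cO$ be the valuation ring of $\Qp$, with the valuation $v$ normalized by $v(p)=1$. Let $\chi_0\colon L\to\cO$ be the Teichm\"uller lift of an embedding of $L$ into the residue field. For $i\in\Z/2g$, put $\chi_i=\chi_0^{p^i}$. Each $\chi_i$ is multiplicative, and its reduction $L\to\cO/p$ is a ring homomorphism.

We recall Raynaud's description of $L$-vector space schemes \cite[Th\'eor\`eme 1.4.1 and Corollaire 1.5.1]{raynaud}. There is an element $\varpi\in\cO$ with $v(\varpi)=1$ for which the following holds. Given $\gamma_i,\delta_i\in\cO$ with $\gamma_i\delta_i=\varpi$ for $i\in\Z/2g$, there is a finite flat commutative group scheme
\[
\cG=\Spec\cO[X_i\mid i\in\Z/2g]/(X_i^p-\delta_iX_{i+1})
\]
of order $p^{2g}$ with an action of the ring $L$. It has these properties.
\begin{enumerate}
\item[(a)] The augmentation ideal $I$ is generated by the $X_i$. It is the direct sum of the eigenspaces of $L^\times$, each free of rank one. The $\chi_i$-eigenspace is spanned by $X_i$, and the other eigenspaces are spanned by monomials of degree at least $2$.
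\item[(b)] The Cartier dual $\cG^D$, with the transposed action of $L$, has the same form with $\gamma_i$ and $\delta_i$ interchanged. Its coordinates $Y_i$ are the linear forms dual to the $X_i$ with respect to the decomposition in (a). Thus $Y_i^p=\gamma_iY_{i+1}$.
\item[(c)] Two families $(\delta_i)$ and $(\delta_i')$ give isomorphic $L$-vector space schemes if $\delta_i'=u_i^p\delta_iu_{i+1}^{-1}$ for units $u_i$.
\end{enumerate}
Every unit of $\cO$ has a $(p^{2g}-1)$-th root. So the condition in (c) holds as soon as $v(\delta_i')=v(\delta_i)$ for all $i$.

From now on, $\cG$ is the group scheme given by
\[
(\gamma_i,\delta_i)=
\begin{cases}
(1,\varpi)&\text{for } 0\leq i<g,\\
(\varpi,1)&\text{for } g\leq i<2g.
\end{cases}
\]
We fix an $L$-linear identification $\cG(\cO)=L$. For a group scheme over $\cO$, we write $\omega$ for its cotangent space at the identity. A character $y\colon\cG\to\mathbb{G}_m$ has a differential
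\[
\dlog y=y-1\bmod I^2\ \in\ \omega_\cG=I/I^2.
\]
For $\alpha\in L$, let $y_\alpha\in\cG^D(\cO)$ be the character $\cG\to\mu_p$ that is given on points by $z\mapsto\Tr(\alpha z)$.

\begin{proposition}\label{proposition:3.2}
The group scheme $\cG$ has the following properties.
\begin{enumerate}
\item For each $\mu\in L$, there is a bilinear pairing of group schemes $\cG\times\cG\to\mu_p$ over $\cO$ that is given on points by $(z,w)\mapsto\Tr(\mu z\bar w)$.
\item The module $\omega_\cG$ is free of rank $g$ over $\cO/p$.
\item There are an $\cO$-linear map $\lambda_0\colon\omega_\cG\to\cO/p$ and an element $t\in\cO$ such that
\[
v(t)<\frac{1}{(p-1)p^{g-1}},\qquad \lambda_0(\dlog y_\alpha)=\chi_1(\alpha)\,t\quad\text{for all }\alpha\in L.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Twisting the action of $L$ on $\cG$ by conjugation shifts the indices by $g$. Since $\delta_{i+g}=\gamma_i$, properties (b) and (c) show that the twisted scheme is isomorphic to $\cG^D$. So there is a perfect pairing $e\colon\cG\times\cG\to\mu_p$ with
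\[
e(\alpha z,w)=e(z,\bar\alpha w).
\]
On points, it has the form $\Tr(\mu_0z\bar w)$ with $\mu_0\neq0$. The pairing $e(\mu\mu_0^{-1}z,w)$ is the one required.

(2) The equations of $\cG$ give
\[
\omega_\cG=\bigoplus_{i\in\Z/2g}(\cO/\delta_{i-1})\,X_i=\bigoplus_{i=1}^{g}(\cO/p)\,X_i.
\]

(3) Let $\lambda_0$ be the coefficient of $X_1$. Regard $y_\alpha$ as a function on $\cG$. By (b), its component in $\cO X_i$ is $Y_i(y_\alpha)X_i$. By (a), its other components in $I$ lie in $I^2$. Hence
\[
\lambda_0(\dlog y_\alpha)=Y_1(y_\alpha)=\chi_1(\alpha)\,t,\qquad\text{where } t=Y_1(y_1).
\]
The point $y_1$ is not the identity. So the equations $Y_i^p=\gamma_iY_{i+1}$ show that all $Y_i(y_1)$ are nonzero. Their valuations $s_i$ satisfy $ps_i=v(\gamma_i)+s_{i+1}$. Therefore
\[
v(t)=s_1=\sum_{j\geq1}\frac{v(\gamma_j)}{p^{j}}<\sum_{j\geq g}\frac1{p^{j}}=\frac{1}{(p-1)p^{g-1}}.
\]
Here we used that $v(\gamma_j)=0$ for $1\leq j<g$, that $v(\gamma_j)\leq 1$ for all $j$, and that $v(\gamma_{2g})=0$.
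\end{proof}

To obtain torsors under $\cG$, we use B\'egueri's resolution \cite{begueri}. Let $\cA$ be the group scheme of units of the finite free $\cO$-algebra $\cO(\cG^D)$. It is an open subscheme of an affine space over $\cO$. Cartier duality embeds $\cG$ in $\cA$ as a closed subgroup. The quotient $\cB=\cA/\cG$ is a smooth affine group scheme with connected fibers, and
\[
\pi\colon\cA\to\cB
\]
is a $\cG$-torsor for the flat topology. All of these objects are defined over the ring of integers of a finite extension of $\Q_p$.

Evaluation at the point $y_\alpha$ of $\cG^D$ is a character $e_\alpha\colon\cA\to\mathbb{G}_m$ that extends $y_\alpha$. Its $p$-th power is trivial on $\cG$, so
\[
e_\alpha^{\,p}=f_\alpha\circ\pi
\]
for a character $f_\alpha$ of $\cB$. Thus the $\mu_p$-torsor induced from $\pi$ by $y_\alpha$ is the torsor of $p$-th roots of $f_\alpha$.

\begin{proposition}\label{proposition:3.3}
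There is an $\cO$-linear map $\lambda\colon\omega_\cB\to\cO/p$ such that
\[
\lambda(\dlog f_\alpha)=\chi_1(\alpha)\,t\qquad\text{for all }\alpha\in L.
\]
\end{proposition}

\begin{proof}
The modules $\omega_\cA$ and $\omega_\cB$ are free of the same rank, say $N$. Since $\cG$ is the fiber of $\pi$ over the identity, and $\pi$ is \'etale over $\Qp$, we have an exact sequence
\[
0\to\omega_\cB\to\omega_\cA\to\omega_\cG\to0.
\]
We regard $\omega_\cB$ as a submodule of $\omega_\cA$, and write $[a]$ for the image of $a\in\omega_\cA$ in $\omega_\cG$. By Proposition~\ref{proposition:3.2}(2) and the theory of elementary divisors, $\omega_\cA$ has a basis $a_1,\dots,a_N$ such that
\[
pa_1,\dots,pa_g,\ a_{g+1},\dots,a_N
\]
is a basis of $\omega_\cB$. Define $\lambda(pa_i)=\lambda_0([a_i])$ for $i\leq g$, and $\lambda(a_i)=0$ for $i>g$. Then $\lambda(pa)=\lambda_0([a])$ for every $a\in\omega_\cA$. We have
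\[
\dlog f_\alpha=p\dlog e_\alpha,\qquad[\dlog e_\alpha]=\dlog y_\alpha.
\]
So the assertion follows from Proposition~\ref{proposition:3.2}(3).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemma:3.1}]
Consider the local ring of $\cB^d$ at the generic point of its special fiber. It is the union of the corresponding local rings over the rings of integers of finite extensions $E$ of $\Q_p$. Each of these is a discrete valuation ring in which a uniformizer of $E$ remains a uniformizer, because $\cB$ is smooth. So the local ring is a valuation ring with the same value group as $\cO$. The same is true of its strict henselization $R$. Let $F$ be the field of fractions of $R$. Then
\begin{equation}\label{equation:3.1}
F^\times=\Qp^\times\cdot R^\times,\qquad \Omega^1_{R/\cO}=R\otimes_\cO\omega_\cB^{\oplus d},
\end{equation}
and $\cO/p\to R/p$ is injective.

Let $M$ be the image of
\[
H^1_{\mathrm{fppf}}(R;\cG)\to H^1(F;L).
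\]
It is an $L$-subspace, since $L$ acts on $\cG$. Let $\xi_j\in M$ be the class of the pullback of $\pi$ along the $j$-th projection $\mathrm{pr}_j\colon\Spec R\to\cB$.

By Proposition~\ref{proposition:3.2}(1), for $\xi,\eta\in M$ the class $\Tr(\mu\,\xi\cup\bar\eta)$ comes from $H^2_{\mathrm{fppf}}(R;\mu_p)$. Since $R$ is strictly henselian, $H^i_{\mathrm{fppf}}(R;\mathbb{G}_m)=0$ for $i>0$. The Kummer sequence then gives $H^2_{\mathrm{fppf}}(R;\mu_p)=0$. This proves (1).

We turn to (2). By \eqref{equation:3.1}, the homomorphism
\[
\dlog\colon K^M_d(F)\to\Omega^d_{F/\Qp},\qquad\{f_1,\dots,f_d\}\mapsto\frac{df_1}{f_1}\wedge\dots\wedge\frac{df_d}{f_d}
\]
takes its values in the submodule $\Omega^d_{R/\cO}$. Applying $\lambda$ to the $j$-th summand in \eqref{equation:3.1} gives an $R$-linear map $\lambda_j\colon\Omega^1_{R/\cO}\to R/p$. Taking the determinant of $\lambda_1,\dots,\lambda_d$ gives an $R$-linear map $\Omega^d_{R/\cO}\to R/p$. The norm residue map
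\[
K^M_d(F)/p\to H^d(F;\Z/p)
\]
is an isomorphism \cite{bloch-kato}, \cite{voevodsky-2011}. So we obtain an additive map
\[
\Psi\colon H^d(F;\Z/p)\cong K^M_d(F)/p\xrightarrow{\ \dlog\ }\Omega^d_{R/\cO}/p\longrightarrow R/p.
\]

The class $\Tr(\alpha\xi_j)$ is the Kummer class of $f_\alpha\circ\mathrm{pr}_j$. By Proposition~\ref{proposition:3.3}, the value of $\lambda_i$ on the form $\dlog(f_\alpha\circ\mathrm{pr}_j)$ is $\chi_1(\alpha)t$ if $i=j$, and is $0$ otherwise. Hence
\[
\Psi\bigl(\Tr(\alpha_1\xi_1)\cup\dots\cup\Tr(\alpha_d\xi_d)\bigr)=\chi_1(\alpha_1\cdots\alpha_d)\,t^d.
\]
Since $d\leq(p-1)p^{g-1}$, we have $v(t^d)<1$. So the map
\[
L\to R/p,\qquad\alpha\mapsto\chi_1(\alpha)\,t^d
\]
is an injective map of $\Z/p$-vector spaces. We obtain $\Phi$ by composing $\Psi$ with a linear left inverse of this map.
\end{proof}

\section{The nonzero element at the generic point}\label{section:4}

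We first show that the relations in Lemma~\ref{lemma:3.1}(1) are enough to produce $H$-torsors. Let $F$ and $M$ be as in that lemma, and let $\Gal_F$ be the absolute Galois group of $F$.

\begin{proposition}\label{proposition:4.1}
For any $\eta_1,\eta_2\in M$, there is a continuous homomorphism $\varphi\colon\Gal_F\to H$ such that $\varphi^*z_1=\eta_1$ and $\varphi^*z_2=\eta_2$.
\end{proposition}

\begin{proof}
The classes $\eta_1$, $\eta_2$, $\eta_1+\eta_2$ and $\eta_1+\theta\eta_2$ all lie in $M$. By the definition of $H$, it suffices to lift each $\eta\in M$, regarded as a homomorphism $\Gal_F\to L$, to a homomorphism $\Gal_F\to U$.

For a bilinear form $b\colon L\times L\to\Z/p$, let $b(\eta,\eta)\in H^2(F;\Z/p)$ be the cup product of $\eta$ with itself with respect to $b$. The obstruction to lifting $\eta$ lies in $H^2(F;L_0)$. It vanishes if $c_\nu(\eta,\eta)=0$ for all $\nu\in L_0$, where
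\[
c_\nu(z,w)=\Tr_{L_0/\F_p}(\nu z'w'').
\]
Put
\[
\kappa=\frac{\nu}{\bar\theta-\theta},\qquad\mu=\frac{\kappa\theta}{\theta-\bar\theta},\qquad b(z,w)=\Tr(\mu z\bar w).
\]
Then $\bar\kappa=-\kappa$ and $\mu-\bar\mu=\kappa$. By \eqref{equation:2.1},
\begin{align*}
c_\nu(z,w)-c_\nu(w,z)&=\Tr_{L_0/\F_p}\bigl(\kappa(z\bar w-\bar zw)\bigr)\\
&=\Tr(\kappa z\bar w)\\
&=b(z,w)-b(w,z).
\end{align*}
So $c_\nu-b$ is a symmetric bilinear form. For any symmetric form $s$, the class $s(\eta,\eta)$ is a linear combination of classes $a\cup a'+a'\cup a$ and $a\cup a$ with $a,a'\in H^1(F;\Z/p)$. The former vanish by graded commutativity. The latter vanish because $a\cup a=a\cup(-1)$ and $-1$ is a $p$-th power in $F$. Therefore
\[
c_\nu(\eta,\eta)=b(\eta,\eta)=\Tr(\mu\,\eta\cup\bar\eta)=0
\]
by Lemma~\ref{lemma:3.1}(1).
\end{proof}

Now let $G=H^k$ and $x_{2k}=x_2\times\dots\times x_2$. The next two propositions together prove Theorem~\ref{theorem:1.3}.

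\begin{proposition}\label{proposition:4.2}
The class $x_{2k}$ is unramified, and its restriction to any abelian subgroup of $G$ is a product of first Chern classes. If $p^h\geq4gp^g$, then $x_{2k}$ lifts to $P(h)$, and $Q_mx_{2k}=0$ for $m\geq h$.
\end{proposition}

\begin{proof}
Let $V$ be a faithful representation of $H$, and let $Y$ be a smooth projective model of $V/H$. By Propositions~\ref{proposition:2.2} and~\ref{proposition:2.3}, the class $x_2$ agrees at the generic point with a class $y\in H^2(Y;\Z/p)$. So $x_{2k}$ agrees at the generic point with the class $y\times\dots\times y$ on the smooth projective model $Y^k$ of $V^k/G$. Hence it is unramified.

Let $A\subset G$ be abelian. By Proposition~\ref{proposition:2.3}, the pullback of $x_2$ along each projection $A\to H$ vanishes in $H^2(BA;\Q/\Z)$. So it is the reduction of a first Chern class.

The last assertion follows from Lemma~\ref{lemma:2.1} and the properties of $P(h)$ recalled in Section~\ref{section:2}.
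\end{proof}

\begin{proposition}\label{proposition:4.3}
If $2k\leq(p-1)p^{g-1}$, then $x_{2k}$ is nonzero at the generic point.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lemma:3.1} with $d=2k$. For $1\leq j\leq k$, Proposition~\ref{proposition:4.1} gives a homomorphism $\varphi_j\colon\Gal_F\to H$ with
\[
\varphi_j^*z_1=\xi_{2j-1},\qquad\varphi_j^*z_2=\xi_{2j}.
\]
Let $\varphi=(\varphi_1,\dots,\varphi_k)\colon\Gal_F\to G$.

Let $(\alpha_a)$ be a basis of $L$ over $\Z/p$, and let $(\alpha_a^*)$ be the dual basis for the trace form. Then
\[
\Tr(zw)=\sum_a\Tr(\alpha_az)\Tr(\alpha_a^*w),\qquad\sum_a\alpha_a\alpha_a^*=1.
\]
The second identity holds because the matrices $(\sigma\alpha_a)_{a,\sigma}$ and $(\sigma\alpha_a^*)_{\sigma,a}$, with $\sigma$ running over the automorphisms of $L$, are inverse to each other. By the first identity,
\[
\varphi^*x_{2k}=\prod_{j=1}^k\Bigl(\sum_a\Tr(\alpha_a\xi_{2j-1})\cup\Tr(\alpha_a^*\xi_{2j})\Bigr).
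\]
Expanding the product and applying Lemma~\ref{lemma:3.1}(2), we obtain
\[
\Phi(\varphi^*x_{2k})=\Bigl(\sum_a\alpha_a\alpha_a^*\Bigr)^k=1.
\]
Hence $\varphi^*x_{2k}\neq0$.

The fields $\Qp$ and $\C$ are algebraically closed, of characteristic $0$ and of the same cardinality. So we may choose an isomorphism between them and regard $F$ as an extension of $\C$. The generic $G$-torsor of a faithful representation is versal. A cohomological invariant that vanishes on a versal torsor vanishes on every $G$-torsor over every extension of $\C$ \cite[Part I, Theorem 12.3]{gms}. Since $x_{2k}$ does not vanish on the torsor defined by $\varphi$, it is nonzero at the generic point.
\end{proof}

\begin{example}\label{example:4.4}
The following choices have $2k=h+2$, so each of them answers Question~\ref{question:1.2} in the negative.
\[
\begin{array}{c|cccc}
p&g&h&\deg x_{2k}&|G|\\ \hline
2&5&10&12&2^{240}\\
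3&2&4&6&3^{48}\\
\geq5&1&2&4&p^{16}
\end{array}
\]
In the last line, $x_4$ is annihilated by $Q_m$ for all $m\geq2$ and is a permanent cycle for $K(m)$ for all $m\geq 2$. Yet it does not come from the motivic cohomology group $H^{4,3}(BG;\Z/p)$.
\end{example}

\begin{remark}\label{remark:4.5}
For a fixed prime, the degrees in Theorem~\ref{theorem:1.3} are bounded by $p^h$. We do not know whether some bound in terms of $p$ and $h$ is necessary. That is, we do not know whether every class on the classifying space of a finite group that lifts to $P(h)$, and has degree large enough in terms of $p$ and $h$, is zero at the generic point.
\end{remark}

\begin{thebibliography}{FKW24}

\bibitem[AV23]{ambrosi-valloni}
E. Ambrosi and D. Valloni, \emph{Reduction modulo $p$ of the Noether problem}, preprint (2023).

\bibitem[B\'eg80]{begueri}
L. B\'egueri, \emph{Dualit\'e sur un corps local \`a corps r\'esiduel alg\'ebriquement clos}, M\'em. Soc. Math. France (N.S.) \textbf{4} (1980).

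\bibitem[BM97]{bierstone-milman}
E. Bierstone and P. D. Milman, \emph{Canonical desingularization in characteristic zero by blowing up the maximum strata of a local invariant}, Invent. Math. \textbf{128} (1997), 207--302.

\bibitem[BE96]{bloch-esnault}
S. Bloch and H. Esnault, \emph{The coniveau filtration and non-divisibility for algebraic cycles}, Math. Ann. \textbf{304} (1996), 303--314.

\bibitem[BK86]{bloch-kato}
S. Bloch and K. Kato, \emph{$p$-adic \'etale cohomology}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{63} (1986), 107--152.

\bibitem[Bog88]{bogomolov}
F. A. Bogomolov, \emph{The Brauer group of quotient spaces by linear group actions}, Math. USSR-Izv. \textbf{30} (1988), 455--485.

\bibitem[BBP18]{bbp}
F. Bogomolov, C. B\"ohning and A. Pirutka, \emph{On stable cohomology of central extensions of elementary abelian groups}, arXiv:1809.11023.

\bibitem[FKW21]{fkw-2021}
B. Farb, M. Kisin and J. Wolfson, \emph{The essential dimension of congruence covers}, Compos. Math. \textbf{157} (2021), 2407--2432.

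\bibitem[FKW24]{fkw-2024}
B. Farb, M. Kisin and J. Wolfson, \emph{Essential dimension via prismatic cohomology}, Duke Math. J. \textbf{173} (2024).

\bibitem[GMS03]{gms}
S. Garibaldi, A. Merkurjev and J.-P. Serre, \emph{Cohomological invariants in Galois cohomology}, University Lecture Series, vol.~28, Amer. Math. Soc., 2003.

\bibitem[JW75]{johnson-wilson}
D. C. Johnson and W. S. Wilson, \emph{$BP$ operations and Morava's extraordinary $K$-theories}, Math. Z. \textbf{144} (1975), 55--75.

\bibitem[Kam22]{kameko-2022}
M. Kameko, \emph{Milnor operations and classifying spaces}, arXiv:2210.03284.

\bibitem[Kam25]{kameko-2025}
M. Kameko, \emph{Coniveau filtrations with $\Z/2$ coefficients}, arXiv:2504.19388.

\bibitem[KY93]{kono-yagita}
A. Kono and N. Yagita, \emph{Brown-Peterson and ordinary cohomology theories of classifying spaces for compact Lie groups}, Trans. Amer. Math. Soc. \textbf{339} (1993), 781--798.

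\bibitem[Pey08]{peyre}
E. Peyre, \emph{Unramified cohomology of degree $3$ and Noether's problem}, Invent. Math. \textbf{171} (2008), 191--225.

\bibitem[Ray74]{raynaud}
M. Raynaud, \emph{Sch\'emas en groupes de type $(p,\dots,p)$}, Bull. Soc. Math. France \textbf{102} (1974), 241--280.

\bibitem[Sal84]{saltman}
D. J. Saltman, \emph{Noether's problem over an algebraically closed field}, Invent. Math. \textbf{77} (1984), 71--84.

\bibitem[SY76]{shimada-yagita}
N. Shimada and N. Yagita, \emph{Multiplications in the complex bordism theory with singularities}, Publ. Res. Inst. Math. Sci. \textbf{12} (1976), 259--293.

\bibitem[Str99]{strickland}
N. P. Strickland, \emph{Products on $MU$-modules}, Trans. Amer. Math. Soc. \textbf{351} (1999), 2569--2606.

\bibitem[TY11]{tezuka-yagita}
M. Tezuka and N. Yagita, \emph{The image of the map from group cohomology to Galois cohomology}, Trans. Amer. Math. Soc. \textbf{363} (2011), 4475--4503.

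\bibitem[Tot97]{totaro-1997}
B. Totaro, \emph{Torsion algebraic cycles and complex cobordism}, J. Amer. Math. Soc. \textbf{10} (1997), 467--493.

\bibitem[Tot99]{totaro-1999}
B. Totaro, \emph{The Chow ring of a classifying space}, Algebraic $K$-theory (Seattle, WA, 1997), Proc. Sympos. Pure Math., vol.~67, Amer. Math. Soc., 1999, pp.~249--281.

\bibitem[Voe03]{voevodsky-2003}
V. Voevodsky, \emph{Reduced power operations in motivic cohomology}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{98} (2003), 1--57.

\bibitem[Voe11]{voevodsky-2011}
V. Voevodsky, \emph{On motivic cohomology with $\Z/l$-coefficients}, Ann. of Math. (2) \textbf{174} (2011), 401--438.

\bibitem[Yag21]{yagita}
N. Yagita, \emph{Coniveau filtrations and Milnor operations $Q_n$}, arXiv:2106.07061.

\end{thebibliography}

\end{document}
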